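\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{Situation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\RHom}{R\mathscr{H}om}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
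\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\et}{\text{\'et}}

\title{Nearby cycles and lower shriek}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the nearby cycles functor commutes with lower shriek for every morphism of formal schemes whose special fibre is locally of finite expansion (for instance locally of finite type). No noetherian hypothesis is made, and the morphism need not be adic, separated or quasi-compact. The statement extends to unbounded complexes precisely when the nearby cycles of the base have finite cohomological dimension. As an application, we show that nearby cycles commute with Verdier duality over excellent bases, with no ground field and no constructibility assumption.
\end{abstract}

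\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

For schemes over a henselian trait, nearby cycles commute with proper pushforward, but in general not with pushforward with compact support. The reason is that a point of the generic fibre need not specialize to the special fibre. This does not happen in formal geometry. A formal scheme $\fX$ has an analytic generic fibre $\fX_\eta$, a reduced special fibre $\fX_s$ and an everywhere defined specialization morphism
\[
\lambda_{\fX}\colon \fX_\eta\to\fX_s .
\]
For a morphism $\ff\colon\fX\to\fY$ and torsion coefficients, one therefore expects an equivalence
\begin{equation}\label{eq:GW}
R\ff_{s!}\circ R\lambda_{\fX*}\simeq R\lambda_{\fY*}\circ R\ff_{\eta!}.
\end{equation}

Huber proved this for open immersions \cite[Corollary 3.5.11(ii)]{Hub}. Gaisin and Welliaveetil developed a theory of morphisms from adic spaces to schemes in which $\lambda_\fX$ is proper, and used it to prove \eqref{eq:GW} in \cite[Theorem 7.1]{GW}. They assume that $\fX$ and $\fY$ satisfy Huber's noetherianity condition (S), that $\fY$ is quasi-compact and quasi-separated, that $\ff$ is separated and of finite type (hence adic), and that the complexes are bounded below. For non-adic formal schemes over a discrete valuation ring, Mieda computes the compactly supported cohomology of the generic fibre, with constant coefficients, by a variant of nearby cycles \cite[Theorem 1.1(iv)]{Mie}. This requires compactifiability and algebraizability assumptions. A related vanishing theorem for spatial kimberlites with proper reduced locus is due to Gleason \cite{Gle}.

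In this paper we keep only one hypothesis on $\ff$, which serves to define $R\ff_{s!}$. We ask that $\ff_s$ be \emph{locally of finite expansion} in the sense of Hamacher \cite{Ham}, that is, locally integral over a morphism of finite type. For every such morphism between arbitrary formal schemes (with finitely generated ideals of definition) we prove on bounded below complexes that
\begin{equation}\label{eq:main}
R\ff_{s!}\circ R\lambda_{\fX/\fY!}\simeq R\lambda_{\fY*}\circ R\ff_{\eta!}
\end{equation}
(cf.\ Theorem \ref{thm:main}). Here $\lambda_{\fX/\fY}$ is the restriction of $\lambda_\fX$ to the part of $\fX_\eta$ lying over $\fY_\eta$. If $\ff$ is adic, then \eqref{eq:main} is \eqref{eq:GW}. If it is not, the proper supports are necessary (cf.\ Example \ref{ex:disc}). The theorem covers perfectoid formal schemes such as $\Spf\mathcal{O}_{\mathbb{C}_p}\langle t^{1/p^\infty}\rangle$, as well as all morphisms locally formally of finite type. The torsion need not be prime to the residue characteristics.

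It remains to ask whether boundedness can be dropped as well. It cannot, and we determine exactly when it can. Let $\fY$ be quasi-compact and quasi-separated. Then \eqref{eq:GW} holds on the left completed derived category for all $\ff$ locally of finite type if and only if it holds for $\mathbb{A}^1_\fY\to\fY$, if and only if $R\lambda_{\fY*}$ has finite cohomological dimension (cf.\ Theorem \ref{thm:unbounded}). This condition can fail under the hypotheses of \cite{GW}. It holds for noetherian bases of finite dimension on which the torsion is invertible.

The same condition characterizes the existence of the right adjoint $\lambda^!$ considered in the final remark of \cite{GW}. We compute $\lambda^!$ on dualizing complexes for completions of excellent schemes, and deduce that nearby cycles commute with Verdier duality for all \'etale complexes on the generic fibre (cf.\ Theorem \ref{thm:duality}). Over a nonarchimedean field, such a compatibility was proved in \cite[Theorem 4.4]{GW17}.

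The paper is organized as follows. In \S\ref{sec:spec} we recall the specialization morphisms of \cite{GW} and free them from noetherian hypotheses. In \S\ref{sec:pp} we introduce partially proper morphisms with no finiteness condition, and in \S\ref{sec:pbc} we prove proper base change for them. The reduction to Zariski--Riemann spaces used there follows the pattern of Huber's and Scholze's base change theorems (cf.\ \cite[\S4.4]{Hub} and \cite[\S19]{Sch}). In \S\ref{sec:shriek} we construct lower shriek from local compactifications by descent, in the spirit of \cite{LZ}. We prove \eqref{eq:main} in \S\ref{sec:main}, treat unbounded complexes in \S\ref{sec:unbounded} and turn to duality in \S\ref{sec:app}.

\section{Specialization morphisms}\label{sec:spec}

We fix a commutative ring $\Lambda$ killed by an integer $m\geq1$. Sheaves are \'etale sheaves of $\Lambda$-modules, and $\cD^+(X)$ is their bounded below derived $\infty$-category. For a locally closed subset $W\subseteq X$ we write $\sF_W$ for the extension by zero of $\sF|_W$. We abbreviate quasi-compact and quasi-separated to qcqs.

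An \emph{analytic space} is a preadic space in the sense of \cite[\S8.2]{KL} which is locally of the form $\Spa(A,A^+)$ with $A$ a complete Tate ring. We do not assume that the structure presheaf is a sheaf, and we use the word \emph{affine} for affinoids too. \'Etale morphisms are locally composites of open embeddings and finite \'etale morphisms, and covers are jointly surjective families. For locally noetherian spaces this is Huber's \'etale site \cite[Lemma 2.2.8]{Hub}. The underlying space is locally spectral. The generalizations of a point form a chain ending in a point of rank one, which we call \emph{maximal}. The \'etale topos of a qcqs analytic space is coherent.

The following continuity statement is standard (cf.\ \cite[\S2.4]{Hub} and \cite[Proposition 6.4]{Sch} for the noetherian and perfectoid cases).

\begin{lem}\label{lem:cont}
Let $(A_i,A_i^+)$ be a filtered system of complete Tate pairs mapping to a complete Tate pair $(A,A^+)$, with spectra $X_i$ and $X$. Suppose that $|X|=\varprojlim|X_i|$ and that $\varinjlim A_i\to A$ has dense image. Then $X_\et$ is the limit of the topoi $X_{i,\et}$.
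\end{lem}

\begin{proof}
Fix a pseudouniformizer $\varpi$ of some $A_i$. An element of $A_i$ whose image lies in $A^+$ has absolute value at most $1$ on $X$, hence by compactness on some $X_j$. Together with density, this shows that $\varinjlim A_i^+$ and $A^+$ have the same $\varpi$-adic completion. Both rings are henselian along $\varpi$. By \cite[Proposition 5.4.53]{GR}, finite \'etale $A$-algebras and their morphisms therefore descend to a finite level. So do quasi-compact open subsets and their finite covers, and the hypotheses are inherited by rational subsets and finite \'etale covers. Every qcqs \'etale space is glued from finitely many such pieces. Thus the site of qcqs \'etale spaces over $X$ is the colimit of those over the $X_i$.
\end{proof}

We will use this together with the continuity of cohomology for coherent topoi \cite[VI, \S8]{SGA4}. Here are two consequences. First, let $f\colon X\to Y$ be a qcqs morphism of analytic spaces and $\overline y=\Spa(C,C^+)\to Y$ a geometric point. Then
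\begin{equation}\label{eq:stalk}
(Rf_*\sF)_{\overline y}=R\Gamma(X\times_Y\overline y,\sF).
\end{equation}
Second, let $K$ be a complete nonarchimedean field and $K^+$ any ring of integral elements. Let $C$ be a completed algebraic closure and $C^+$ the closure of the integral closure of $K^+$. There is a spectral sequence
\begin{equation}\label{eq:HS}
H^p(\Gal_K,H^q(\Spa(C,C^+),\sF))\Longrightarrow H^{p+q}(\Spa(K,K^+),\sF),
\end{equation}
and likewise for any qcqs \'etale space over $\Spa(K,K^+)$. The \'etale topos of $\Spa(C,C^+)$ is the topos of its underlying space, since its non-empty rational subsets all have ring of functions $C$.

\begin{defi}[cf.\ {\cite[\S2]{GW}}]
For an analytic space $X$, let $X_{\mathrm{red}}$ be the space $|X|$ with the sheafification of $\Spa(B,B^+)\mapsto B^+/B^{\circ\circ}$. Its stalks are the valuation rings $k(x)^+/k(x)^{\circ\circ}$. A \emph{specialization morphism} from $X$ to a scheme $S$ is a morphism of locally ringed spaces $X_{\mathrm{red}}\to S$. We denote by $\cC$ the category whose objects are the schemes and the analytic spaces, and whose morphisms are the morphisms of schemes, the morphisms of analytic spaces and the specialization morphisms.
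\end{defi}

Fibre products of schemes, and fibre products of analytic spaces, are fibre products in $\cC$. If $(K,K^+)$ is an affinoid field, a morphism $\Spa(K,K^+)\to S$ is the same as a morphism $\Spec(K^+/K^{\circ\circ})\to S$.

\begin{lem}\label{lem:site}
Let $\alpha\colon X\to S$ be a specialization morphism and $S'\to S$ an \'etale morphism. Then $X\times_SS'$ exists in $\cC$ and is \'etale over $X$. It is qcqs over $X$ if $S'$ is qcqs over $S$. This defines a morphism of sites $X_\et\to S_\et$, compatibly with composition in $\cC$.
\end{lem}

\begin{proof}
We adapt \cite[Proposition 2.19]{GW}. Working locally, let $X=\Spa(A,A^+)$ and $S=\Spec(R)$, and let $S'=\Spec(R[t]_g/(h))$ be standard \'etale. We may lift $g$ and the monic polynomial $h$ to $A^+[t]$. For every complete Tate pair, $(B^+,B^{\circ\circ})$ is henselian. So lifts to $S'$ of a morphism $\Spa(B,B^+)\to X\to S$ correspond locally to roots $t\in B^+$ of $h$ with $|g(t)|=1$, and these satisfy $|h'(t)|=1$.

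The local rings of $X$ are henselian. Hence near a given point we can write $h=h_1h_2$ with comaximal monic factors, such that $A[t]/(h_1)$ is finite \'etale and $h'$ is topologically nilpotent in $A[t]/(h_2)$. The fibre product is then the rational subset $\{|g|=1\}$ of the finite \'etale cover defined by $h_1$.

Covers are preserved because $C^+/C^{\circ\circ}$ is strictly henselian for every geometric point $\Spa(C,C^+)$. Fibre products and composition are respected by the universal property.
\end{proof}

By a \emph{formal scheme} we mean one which is locally $\Spf(B)$, with $B$ complete for a finitely generated ideal $(b_1,\dots,b_n)$. Its special fibre $\fX_s$ is locally $\Spec(B/B^{\circ\circ})$. Its generic fibre $\fX_\eta$ is locally the union of the rational subsets $\{|b_j|\leq|b_i|\neq0\text{ for all }j\}$ of $\Spa(B,B)$. The maps $B\to\mathcal{O}^+$ induce the specialization morphism $\lambda_\fX\colon\fX_\eta\to\fX_s$.

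Let $\ff\colon\fX\to\fY$ be a morphism of formal schemes, not necessarily adic. We denote by $\fX_{\eta/\fY}\subseteq\fX_\eta$ the open subspace on which an ideal of definition of $\fY$ does not vanish. It equals $\fX_\eta$ if $\ff$ is adic. We obtain a commutative square in $\cC$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
\fX_{\eta/\fY}\arrow[r,"\ff_\eta"]\arrow[d,"\lambda_{\fX/\fY}"'] & \fY_\eta\arrow[d,"\lambda_\fY"]\\
\fX_s\arrow[r,"\ff_s"] & \fY_s.
\end{tikzcd}
\end{equation}

\section{Partially proper morphisms}\label{sec:pp}

In contrast to \cite{Hub} and \cite{GW}, the following definition contains no finite type condition.

\begin{defi}\label{def:pp}
A morphism $f\colon X\to Y$ in $\cC$ is \emph{partially proper} if the following hold.
\begin{enumerate}
\item It is \emph{taut}: for every affine open $V\subseteq Y$, the space $f^{-1}(V)$ is quasi-separated, and the closure in it of every quasi-compact open subset is quasi-compact.
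\item For every complete analytic affinoid field $(K,K^+)$, every commutative square
\[
\begin{tikzcd}
\Spa(K,K^\circ)\arrow[r]\arrow[d] & X\arrow[d,"f"]\\
\Spa(K,K^+)\arrow[r]\arrow[ru,dashed] & Y
\end{tikzcd}
\]
in $\cC$ has a unique diagonal.
\end{enumerate}
\end{defi}

For schemes, (2) is the usual valuative criterion, since every valuation ring is of the form $K^+/K^{\circ\circ}$. Partially proper morphisms are stable under composition and under the base changes considered in \S\ref{sec:spec}. If $g$ and $g\circ f$ are partially proper, then so is $f$. For (2) these assertions are formal. For (1) they are elementary facts about locally spectral spaces (cf.\ \cite[Lemma 5.1.3]{Hub}).

\begin{lem}\label{lem:lambda}
For every morphism $\fX\to\fY$ of formal schemes, $\lambda_{\fX/\fY}$ is partially proper. The morphism $\lambda_\fX=\lambda_{\fX/\fX}$ is in addition quasi-compact.
\end{lem}

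\begin{proof}
We may assume that $\fX=\Spf(B)$ and $\fY$ are affine. Then $\fX_\eta$ is qcqs. Specialization in an analytic space does not change the support of a valuation, so $\fX_{\eta/\fY}$ is stable under specialization in $\fX_\eta$. The closure of a quasi-compact open subset is the set of its specializations, so $\fX_{\eta/\fY}$ is taut.

A morphism $\Spa(K,K^\circ)\to\fX_{\eta/\fY}$ is given by a continuous map $B\to K^\circ$. It extends to $\Spa(K,K^+)$, necessarily uniquely, if and only if $B$ maps into $K^+$. This happens if and only if $B\to K^\circ/K^{\circ\circ}$ lands in $K^+/K^{\circ\circ}$, which gives (2).
\end{proof}

Let $f\colon X\to Y$ be partially proper. As in \cite[\S5.2]{Hub}, let $f_!\sF\subseteq f_*\sF$ be the subsheaf whose sections over $Y'$ are those with support quasi-compact over $Y'$. Let $Rf_!$ be the right derived functor of $f_!$. It commutes with \'etale localization on $Y$.

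\begin{lem}\label{lem:pp}
Let $f\colon X\to Y$ be partially proper.
\begin{enumerate}
\item If $\sF$ vanishes outside a closed subset which is quasi-compact over $Y$, then $Rf_!\sF=Rf_*\sF$.
\item The functor $Rf_!$ commutes with filtered colimits in $\cD^{\geq0}$.
\item If $g\colon Y\to Z$ is partially proper, then $g_!f_!=(gf)_!$ inside $(gf)_*$, and $R(gf)_!\simeq Rg_!Rf_!$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) we may assume that $Y$ is affine. By tautness, $f_!=\varinjlim_Tf_*\underline\Gamma_T$, where $T$ runs over the quasi-compact closed subsets of $X$. Hence $Rf_!=\varinjlim_TRf_*R\underline\Gamma_T$, which gives (1).

If $W\supseteq T$ is open, then $R\underline\Gamma_T\sF_W=R\underline\Gamma_T\sF$. Therefore
\begin{equation}\label{eq:W}
Rf_!\sF=\varinjlim_WRf_!\sF_W=\varinjlim_WRf_*\sF_W,
\end{equation}
where $W$ runs over the quasi-compact open subsets. The complex $Rf_*\sF_W$ can be computed on a quasi-compact open $W'\supseteq\overline W$. Since $W'\to Y$ induces a coherent morphism of topoi, (2) follows.

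For (3) we may assume that $Z$ is affine. By (2) we may also assume that $\sF=\sF_W$. Then $\overline W$ is quasi-compact, and so is the closure of $f(\overline W)$, outside of which $Rf_*\sF$ vanishes. By (1), all the functors in question agree on $\sF$ with the corresponding direct images.
\end{proof}

\section{Proper base change}\label{sec:pbc}

The next theorem extends the proper base change theorem \cite[Theorem 6.3]{GW} to all partially proper morphisms in $\cC$.

\begin{thm}\label{thm:pbc}
Let $f\colon X\to Y$ be partially proper and let $V\subseteq Y$ be open. If $\sF\in\cD^+(X)$ vanishes outside $f^{-1}(V)$, then $Rf_!\sF$ vanishes outside $V$. Consequently, for every locally closed $Z\subseteq Y$ and every $\sF\in\cD^+(X)$,
\[
Rf_!(\sF_{f^{-1}(Z)})\simeq(Rf_!\sF)_Z .
\]
\end{thm}

The plan is to cut an analytic space into the closures of its maximal points. By the valuative criterion these are Zariski--Riemann spaces, which we treat first.

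\begin{lem}\label{lem:ZR}
Let $K$ be a complete nonarchimedean field with residue field $\kappa$, and let $R\to\kappa$ be a ring homomorphism. Let $K^+\subseteq K^\circ$ be the preimage of the integral closure of the image of $R$, and let $\alpha\colon Z=\Spa(K,K^+)\to S=\Spec(R)$ be the induced specialization morphism. If $V\subseteq S$ is open and a sheaf $\sF$ vanishes outside $\alpha^{-1}(V)$, then $R\alpha_*\sF$ vanishes outside $V$.
\end{lem}

\begin{proof}
Apply \eqref{eq:HS} to $Z\times_SS'$ and pass to the colimit over the affine \'etale neighbourhoods $S'$ of a geometric point. This reduces us to the case where $K$, and hence $\kappa$, is algebraically closed.

The locally ringed space $Z_{\mathrm{red}}$ is the space of valuation rings of $\kappa$ containing the image of $R$. It is the limit of the proper $S$-schemes $Y_E$, where $E\subseteq\kappa$ is finite and $Y_E$ is the schematic image of $\Spec(\kappa)\to(\mathbb{P}^1_S)^E$. Its local rings are strictly henselian, so every \'etale morphism to some $Y_E$ becomes a local isomorphism in the limit. Thus $\varprojlim Y_{E,\et}$ is the topos of sheaves on $|Z|$, which is $Z_\et$.

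Let $\pi_E\colon Z\to Y_E$ and $\alpha_E\colon Y_E\to S$ be the projections, and put $\sF_E=(\pi_{E*}\sF)_{\alpha_E^{-1}(V)}$. By \cite[VI, \S8]{SGA4} we have $\sF=\varinjlim\pi_E^*\sF_E$ and $R\alpha_*\sF=\varinjlim R\alpha_{E*}\sF_E$. Each term vanishes outside $V$ by proper base change for schemes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pbc}]
The second assertion follows from the first: directly for open $Z$, and by taking cones in general. For the first, we may assume that $Y$ is affine and that $\sF$ is a sheaf. By \eqref{eq:W} we may assume that $\sF=\sF_W$ with $W$ quasi-compact open. Put $T=\overline W$ and choose a quasi-compact open $W'\supseteq T$. We must show that $(Rf_*\sF)_{\overline y}=0$ for every geometric point $\overline y$ outside $V$.

\emph{Case 1: $X$ and $Y$ are schemes.} The reduced subscheme $T$ is separated and universally closed over $Y$. By \cite[Proposition 1.8]{Ham}, the morphism $T\to Y$ is an integral morphism followed by a proper one. Direct images of torsion sheaves along both kinds of morphisms commute with base change.

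\emph{Case 2: $f$ is a specialization morphism.} Write $Y=\Spec(R)$. For each affine \'etale neighbourhood $Y'$ of $\overline y$, push $\sF$ forward from $(W'\times_YY')_\et$ to the topological space $|W'|$. Let $\sK$ be the colimit of these derived direct images. For every quasi-compact open $U\subseteq W'$ we have
\[
R\Gamma(U,\sK)=\varinjlim_{Y'}R\Gamma(U\times_YY',\sF).
\]
So we must show that $R\Gamma(W',\sK)=0$.

Let $q\colon|W'|\to Q$ be the quotient map whose fibres are the closures of the maximal points. This map is closed. Indeed, the generalizations of a closed subset form a pro-constructible set, and the closure of this set is the saturation. It therefore suffices to show, for every maximal point $x\in W'$, that
\begin{equation}\label{eq:fibre}
(Rq_*\sK)_{q(x)}=\varinjlim_{U\supseteq\overline{\{x\}}}R\Gamma(U,\sK)=0.
\end{equation}
The closed set $T$ is stable under generalization. If $x\notin T$, then $\overline{\{x\}}$ is disjoint from $T$ and \eqref{eq:fibre} is clear.

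Let $x\in T$, so that its closures in $W'$ and in $X$ agree. Let $K$ be its completed residue field. The morphism $f$ gives a map from $R$ to the residue field $\kappa$ of $K$, and we define $K^+$ as in Lemma \ref{lem:ZR}. Let $U_0=\Spa(A,A^+)$ be an affinoid open containing $x$. The set $\overline{\{x\}}\cap U_0$ is the intersection of the rational subsets containing it. By Lemma \ref{lem:cont}, the limit of their \'etale topoi is that of $\Spa(K,K_0^+)$, where $K_0^+$ is the integral closure of the image of $A^+$ plus $K^{\circ\circ}$.

As $U_0$ varies, these spaces glue to a qcqs analytic space $Z$ with $|Z|=\overline{\{x\}}$, and $Z_\et$ is the limit of the $U_\et$ in \eqref{eq:fibre}. There is a natural morphism $Z\to\Spa(K,K^+)$ over $Y$, which is bijective by Definition \ref{def:pp}(2). It is also spectral and generalizing, hence a homeomorphism. It is then an isomorphism, since all non-empty rational subsets on either side have ring of functions $K$. Thus the colimit in \eqref{eq:fibre} is the stalk at $\overline y$ of the direct image of $\sF|_Z$, which vanishes by Lemma \ref{lem:ZR}.

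\emph{Case 3: $X$ and $Y$ are analytic.} Write $\overline y=\Spa(C,C^+)$. By \eqref{eq:stalk} applied to $W'\to Y$, the stalk is $R\Gamma(X\times_Y\overline y,\sF)$. The composite
\[
X\times_Y\overline y\to\Spa(C,C^+)\to\Spec(C^+/C^{\circ\circ})
\]
is a partially proper specialization morphism with strictly local target. The pullback of $\sF$ has quasi-compact support and vanishes on the fibre over the closed point. We conclude by Case 2.
\end{proof}

\section{Cohomology with compact support}\label{sec:shriek}

Global compactifications are not available for the morphisms of interest to us. We work instead with local ones, and with the following class of morphisms.

\begin{defi}
A morphism $f\colon X\to Y$ in $\cC$ is \emph{elementary} if it factors as a partially proper morphism $f'\colon X\to O$ followed by an open embedding $o\colon O\to Y$. We then put $f_!=o_!f'_!\subseteq f_*$, so that $Rf_!=o_!Rf'_!$.
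\end{defi}

By Theorem \ref{thm:pbc}, $f_!$ is unchanged if $O$ is replaced by a smaller open set containing $f(X)$. It is therefore independent of $O$. Elementary morphisms are stable under base change and under fibre products over a common base. They are not stable under composition, but we have the following.

\begin{lem}\label{lem:comp}
Let $f\colon X\to Y$ and $g\colon Y\to Z$ be morphisms in $\cC$ such that $g$ and $gf$ are elementary. Then $f$ is elementary, $g_!f_!=(gf)_!$ inside $(gf)_*$, and the canonical map $R(gf)_!\to Rg_!Rf_!$ is an equivalence.
\end{lem}

\begin{proof}
Choose an open $o\colon O\to Z$ containing the image of $X$, such that $X\to O$ and $g'\colon g^{-1}(O)\to O$ are partially proper. Then $f'\colon X\to g^{-1}(O)$ is partially proper, so $f$ is elementary. Let $\tilde o$ be the embedding of $g^{-1}(O)$ in $Y$. Theorem \ref{thm:pbc} and Lemma \ref{lem:pp}(3) give
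\[
Rg_!Rf_!=Rg_!\,\tilde o_!\,Rf'_!\simeq o_!\,Rg'_!\,Rf'_!\simeq o_!\,R(g'f')_!=R(gf)_!.
\]
In particular $f_!$ sends injective sheaves to $g_!$-acyclic ones. The subfunctors $g_!f_!$ and $(gf)_!$ coincide, since they agree over $O$ and vanish outside it.
\end{proof}

\begin{lem}\label{lem:coh}
Let $J$ be a small category and let $j\mapsto X_j$ be a functor $J\to\cC$ sending every arrow to an elementary morphism. Then $j\mapsto\cD^+(X_j)$, $f\mapsto Rf_!$ defines a functor from $J$ to $\infty$-categories. Subject to inducing the functors $f_!\subseteq f_*$ on hearts, it is unique up to a contractible choice. In particular it is compatible with restriction in $J$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:comp}, the $f_!$ form a sub-pseudofunctor of the direct image pseudofunctor on $J$. Consider the $\infty$-category with the same objects as $J$, in which a morphism over an arrow $f$ is an exact, left t-exact functor $\Psi$ that sends injective sheaves into the heart, together with an isomorphism $H^0\Psi\simeq f_!$ on the heart. These morphisms are closed under composition by Lemma \ref{lem:comp}.

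By the dual of \cite[Theorem 1.3.3.2]{HA}, $\Psi\mapsto H^0\Psi$ is an equivalence from such functors to left exact functors between the hearts. So the space of morphisms over each $f$ is contractible, and our $\infty$-category is equivalent to $J$.
\end{proof}

\begin{defi}
Let $f\colon X\to Y$ be a morphism of schemes or of analytic spaces. A \emph{chart} of $f$ is an open subset $U\subseteq X$ with a factorization $U\xrightarrow{\iota}P\xrightarrow{p}Y$ of $f|_U$, where $\iota$ is an immersion and $p$ is elementary. Here an immersion is a closed immersion followed by an open one. An \emph{atlas} is a family of charts $(U_i,P_i)_{i\in I}$ such that the $U_i$ cover $X$.
\end{defi}

Fix an atlas. Let $\Sigma$ be the set of finite non-empty subsets of $I$, ordered by reverse inclusion. For $\sigma\in\Sigma$ put $U_\sigma=\bigcap_{i\in\sigma}U_i$, and let $P_\sigma$ be the fibre product over $Y$ of the $P_i$ with $i\in\sigma$. We get morphisms $\iota_\sigma\colon U_\sigma\to P_\sigma$ and $p_\sigma\colon P_\sigma\to Y$.

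For $\tau\subseteq\sigma$, the morphisms $p_\sigma$ and $P_\sigma\to P_\tau$ are elementary. So is $U_\sigma\to P_\tau$ by Lemma \ref{lem:comp}, because its composite with $P_\tau\to P_i$ is an immersion for $i\in\tau$. Three applications of Lemma \ref{lem:coh} with $J=\Sigma\times[1]$ now give natural transformations of functors of $\sigma$:
\begin{equation}\label{eq:zigzag}
\cD^+(X)\longleftarrow\cD^+(U_\sigma)\xrightarrow{R\iota_{\sigma!}}\cD^+(P_\sigma)\xrightarrow{Rp_{\sigma!}}\cD^+(Y).
\end{equation}
The first identifies $\cD^+(U_\sigma)$ with the full subcategory of complexes vanishing outside $U_\sigma$. Since $\sF_{U_\sigma}$ is a functor of the pair $(\sigma,\sF)$, so is
\[
\Phi_\sigma(\sF):=Rp_{\sigma!}R\iota_{\sigma!}(\sF|_{U_\sigma}).
\]
For $\tau\subseteq\sigma$ we have $\Phi_\sigma(\sF)\simeq\Phi_\tau(\sF_{U_\sigma})$, and the transition map is induced by $\sF_{U_\sigma}\to\sF$. We define
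\[
Rf_!\sF:=\colim_{\sigma\in\Sigma}\Phi_\sigma(\sF),
\]
a priori in the unbounded derived category of $Y$.

\begin{prop}\label{prop:atlas}
\begin{enumerate}
\item If $\sF$ vanishes outside $U_i$, then $Rf_!\sF\simeq\Phi_{\{i\}}(\sF)$.
\item If $\sF\in\cD^{\geq0}(X)$, then for every finite $I_0\subseteq I$ the colimit of the $\Phi_\sigma(\sF)$ over $\sigma\subseteq I_0$ lies in $\cD^{\geq0}(Y)$. The filtered colimit of these objects is $Rf_!\sF$.
\item The functor $Rf_!\colon\cD^+(X)\to\cD^+(Y)$ commutes with filtered colimits in $\cD^{\geq0}$ and is independent of the atlas.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), the maps $\Phi_{\tau\cup\{i\}}(\sF)\to\Phi_\tau(\sF)$ are equivalences. So the diagram is left Kan extended from the subposet of those $\sigma$ which contain $i$, and this subposet has the final object $\{i\}$. The same argument applies to the colimit over $\sigma\subseteq I_0$ when $i\in I_0$.

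For (2), let $I_0=\{1,\dots,n\}$ and filter $\sF$ by the $\sF_{U_1\cup\dots\cup U_k}$. The last quotient is killed by all the relevant $\Phi_\sigma$. Each of the other graded pieces lies in $\cD^{\geq0}$ and vanishes outside one $U_k$, so the previous argument applies to it. The second assertion holds since $\Sigma$ is the filtered union of these finite posets.

The first part of (3) follows from Lemma \ref{lem:pp}(2). For the second, the union of two atlases is an atlas, so it suffices to compare an atlas with a larger one. By (1), the comparison map is an equivalence on complexes vanishing outside a chart of the smaller atlas. These generate $\cD^{\geq0}(X)$ under extensions and filtered colimits.
\end{proof}

\begin{rem}
A compactification of $f$ is an atlas with one chart. Hence $Rf_!$ agrees with the functors of Deligne \cite[XVII]{SGA4}, Hamacher \cite{Ham} and Huber \cite[\S5.4]{Hub} for the compactifiable morphisms considered there. In particular it agrees with the functors appearing in \cite[Theorem 7.1]{GW}.
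\end{rem}

\section{Nearby cycles and lower shriek}\label{sec:main}

We can now state the main theorem. We use the notation of \eqref{eq:square}.

\begin{thm}\label{thm:main}
Let $\ff\colon\fX\to\fY$ be a morphism of formal schemes such that $\ff_s$ is locally of finite expansion. Then $\ff_s$ and $\ff_\eta$ admit atlases, and there is a canonical equivalence
\[
R\ff_{s!}\circ R\lambda_{\fX/\fY!}\simeq R\lambda_{\fY*}\circ R\ff_{\eta!}
\]
of functors $\cD^+(\fX_{\eta/\fY})\to\cD^+(\fY_s)$. Here $R\lambda_{\fX/\fY!}=R\lambda_{\fX*}\circ k_!$, where $k\colon\fX_{\eta/\fY}\to\fX_\eta$ is the open embedding. In particular, if $\ff$ is adic, then
\[
R\ff_{s!}\circ R\lambda_{\fX*}\simeq R\lambda_{\fY*}\circ R\ff_{\eta!}.
\]
\end{thm}

A morphism of formal schemes need not have a compactification of finite type, even locally. Our notion of partial properness, however, sees only the special fibre. This allows us to put all topologically nilpotent functions into the base and then compactify algebraically. We first show that compatible atlases are enough.

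\begin{sit}\label{sit}
Let $\alpha\colon X\to S$ and $\beta\colon Y\to T$ be partially proper specialization morphisms. Let $f\colon X\to Y$ and $g\colon S\to T$ satisfy $\beta f=g\alpha$. Suppose we are given atlases $(U_i,P_i)_{i\in I}$ of $f$ and $(U_i',P_i')_{i\in I}$ of $g$ with $U_i=\alpha^{-1}(U'_i)$, and commutative diagrams
\[
\begin{tikzcd}
U_i\arrow[r]\arrow[d,"\alpha"'] & P_i\arrow[r]\arrow[d] & Y\arrow[d,"\beta"]\\
U_i'\arrow[r] & P_i'\arrow[r] & T
\end{tikzcd}
\]
in $\cC$ such that each composite $P_i\to T$ is elementary.
\end{sit}

\begin{prop}\label{prop:square}
In Situation \ref{sit} there is a natural equivalence $Rg_!R\alpha_!\simeq R\beta_!Rf_!$, which is unchanged when the atlases are enlarged compatibly.
\end{prop}

\begin{proof}
Choose opens $V_i\subseteq T$ over which the $P_i$ are partially proper. Then $P_i\to\beta^{-1}(V_i)$ is partially proper. Hence $P_\sigma$ is partially proper over $\bigcap_{i\in\sigma}V_i$, so $P_\sigma\to T$ is elementary.

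Let $\tau\subseteq\sigma$. By Lemma \ref{lem:comp}, $P_\sigma\to P'_\tau$ is elementary. The morphism $U_\sigma\to U'_\sigma$ is partially proper, so the morphisms from $U_\sigma$ to $U'_\tau$, to $S$ and to $P'_\tau$ are elementary as well. We may therefore apply Lemma \ref{lem:coh}, with $J=\Sigma\times[1]\times[1]$, to each of the three squares in
\[
\begin{tikzcd}
X\arrow[d] & U_\sigma\arrow[l]\arrow[r]\arrow[d] & P_\sigma\arrow[r]\arrow[d] & Y\arrow[d]\\
S & U'_\sigma\arrow[l]\arrow[r] & P'_\sigma\arrow[r] & T.
\end{tikzcd}
\]
This gives a morphism from the diagram \eqref{eq:zigzag} for $f$ to the one for $g$. Writing $\Phi'_\sigma$ for the functors attached to $g$, we obtain equivalences
\begin{equation}\label{eq:sigma}
\Phi'_\sigma(R\alpha_!\sF)\xleftarrow{\ \sim\ }\Phi'_\sigma(R\alpha_!(\sF_{U_\sigma}))\simeq R\beta_!\Phi_\sigma(\sF),
\end{equation}
functorial in $(\sigma,\sF)$. The first map is an equivalence because $R\alpha_!$ commutes with restriction to $U'_\sigma$.

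Now take the colimit over $\sigma$. The functor $R\beta_!$ commutes with finite colimits, and with filtered colimits in $\cD^{\geq0}$. By Proposition \ref{prop:atlas}(2) it therefore commutes with this colimit. The last assertion follows from the compatibility with restriction in Lemma \ref{lem:coh}.
\end{proof}

\begin{lem}\label{lem:chart}
Let $\fU=\Spf(B)\to\fV=\Spf(A)$ be a morphism of formal schemes. Suppose that $B/B^{\circ\circ}$ is integral over the $A$-algebra generated by a finite set $E\subseteq B$. Then the morphism factors as an open immersion $\fU\to\fP$ followed by a morphism $\fP\to\fV$ of formal schemes such that $\fP_s\to\fV_s$ is separated, quasi-compact and universally closed.
\end{lem}

\begin{proof}
Let $J=(b_1,\dots,b_n)$ be an ideal of definition of $B$. Let $B_1\subseteq B$ be the sum of $B^{\circ\circ}$ and the image of $A$. It is an open subring, hence complete. Put $J_1=(b_1,\dots,b_n)B_1$. Since $J\subseteq B_1$, we have $J^{r+1}\subseteq J_1^r\subseteq J^r$ for all $r$. So $B_1$ is $J_1$-adic. Moreover $\Spf(B_1)_s=\Spec(B_1/B^{\circ\circ})$ is closed in $\fV_s$.

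For $b\in B$ there is a monic polynomial $h$ over $A[E]$ with $h(b)\in B^{\circ\circ}\subseteq B_1$. Hence $B$ is integral over $B_1[E]$. Let $P$ be the normalization of $(\mathbb{P}^1_{B_1})^E$ in $\Spec(B)$. Its restriction to $\mathbb{A}^E_{B_1}$ is $\Spec(B)$, and $P\to\Spec(B_1)$ is separated, quasi-compact and universally closed. We take $\fP$ to be the $J_1$-adic completion of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The formula for $R\lambda_{\fX/\fY!}$ follows from Lemmas \ref{lem:lambda} and \ref{lem:comp}. By Lemma \ref{lem:chart}, we can cover $\fX$ by opens $\fU_i$ admitting factorizations
\[
\fU_i\to\fP_i\to\fV_i\subseteq\fY,
\]
where the first map is an immersion, $\fV_i$ is open and $\fP_{i,s}\to\fV_{i,s}$ is partially proper. Put $P'_i=\fP_{i,s}$ and $P_i=\fP_{i,\eta/\fY}$.

By Lemma \ref{lem:lambda}, the composite $P_i\to P'_i\to\fV_{i,s}$ is partially proper. So $P_i\to\fY_s$ is elementary, and by Lemma \ref{lem:comp} so is $P_i\to\fY_\eta$. Thus $(\fU_{i,s},P'_i)$ and $(\fU_{i,\eta/\fY},P_i)$ are atlases of $\ff_s$ and $\ff_\eta$, and the square \eqref{eq:square} is in Situation \ref{sit}. Proposition \ref{prop:square} gives the equivalence, since $R\lambda_{\fY!}=R\lambda_{\fY*}$. Two choices of charts are both contained in their union, so the equivalence does not depend on the choice.
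\end{proof}

\begin{es}\label{ex:disc}
In the non-adic case $R\lambda_{\fX/\fY!}$ cannot be replaced by $R\lambda_{\fX/\fY*}$. Let $C$ be algebraically closed with $m$ invertible in $C^\circ$, and take $\fX=\Spf(C^\circ[[t]])$ over $\fY=\Spf(C^\circ)$. Then $\ff_s$ is an isomorphism of points and $\fX_{\eta/\fY}$ is the open unit disc. We have $R\lambda_{\fX/\fY*}\Lambda=\Lambda$, whereas $R\ff_{\eta!}\Lambda=\Lambda(-1)[-2]$.
\end{es}

\section{Unbounded complexes}\label{sec:unbounded}

We work with the left completion $\hD(X)=\varprojlim_n\cD^{\geq-n}(X)$, as is customary for diamonds \cite{Sch}. On it, $R\lambda_*$ is the right adjoint of $\lambda^*$, and $R\lambda_*\sF=\varprojlim_nR\lambda_*\tau^{\geq-n}\sF$. An exact functor on $\cD^+$ of bounded cohomological amplitude extends to $\hD$ by the same formula, compatibly with composition. The extension preserves colimits if the original functor preserves filtered colimits in $\cD^{\geq0}$.

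Let $\ff\colon\fX\to\fY$ be locally of finite type, and in particular adic. We use charts
\begin{equation}\label{eq:affchart}
\fU\to\mathbb{A}^N_\fV\subseteq(\mathbb{P}^1_\fV)^N\to\fV\subseteq\fY,
\end{equation}
where the first map is a closed immersion. On both fibres, the functor attached to such a chart has amplitude in $[0,2N]$. For the generic fibre this follows from \eqref{eq:stalk} and Huber's bound $R^np_*=0$, $n>2N$, for a proper morphism $p$ of transcendence dimension $N$ \cite[Proposition 5.3.11]{Hub}.

Hence all $\Phi_\sigma$ and $\Phi'_\sigma$ extend to $\hD$. Their colimits define $R\ff_{\eta!}$ and $R\ff_{s!}$ on $\hD$, independently of the charts as in Proposition \ref{prop:atlas}. From \eqref{eq:sigma} we get maps
\begin{equation}\label{eq:thetasigma}
\Phi'_\sigma(R\lambda_{\fX*}\sF)\to\varprojlim_n\Phi'_\sigma(R\lambda_{\fX*}\tau^{\geq-n}\sF)\simeq R\lambda_{\fY*}\Phi_\sigma(\sF).
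\end{equation}
Passing to the colimit gives a natural transformation
\[
\theta_\ff\colon R\ff_{s!}\circ R\lambda_{\fX*}\to R\lambda_{\fY*}\circ R\ff_{\eta!}
\]
of functors on $\hD(\fX_\eta)$, which extends the equivalence of Theorem \ref{thm:main}.

\begin{thm}\label{thm:unbounded}
For a qcqs formal scheme $\fY$, the following are equivalent.
\begin{enumerate}
\item The functor $R\lambda_{\fY*}$ has finite cohomological dimension.
\item The map $\theta_\ff$ is an equivalence for every $\ff\colon\fX\to\fY$ locally of finite type.
\item The map $\theta_\ff$ is an equivalence for the projection $\ff\colon\mathbb{A}^1_\fY\to\fY$.
\item The functor $R\lambda_{\fY*}\colon\hD(\fY_\eta)\to\hD(\fY_s)$ has a right adjoint.
\end{enumerate}
\end{thm}

We need two lemmas. The first uses Theorem \ref{thm:main} to propagate condition (1).

\begin{lem}\label{lem:cd}
If $R\lambda_{\fY*}$ has cohomological dimension at most $c$ and $\fU$ is as in \eqref{eq:affchart}, then $R\lambda_{\fU*}$ has cohomological dimension at most $c+2N$.
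\end{lem}

\begin{proof}
Let $\ff\colon\fU\to\fY$ be the structure morphism and $\sF$ a sheaf on $\fU_\eta$. Let $x\in\fU_s$ be closed in its fibre, with image $y\in\fY_s$ and closure $Z$. By Theorems \ref{thm:pbc} and \ref{thm:main},
\[
R\ff_{s!}\big((R\lambda_{\fU*}\sF)_Z\big)\simeq R\lambda_{\fY*}R\ff_{\eta!}(\sF_{\lambda_\fU^{-1}(Z)}),
\]
and the right side lies in degrees at most $c+2N$. The fibre of $Z$ over $y$ is $\{x\}$. By base change for schemes, the stalk of the left side at $\overline y$ is the sum of the stalks $(R\lambda_{\fU*}\sF)_{\overline x}$ over the geometric points $\overline x$ above $x$ and $\overline y$.

So for $n>c+2N$, the sheaf $R^n\lambda_{\fU*}\sF$ vanishes at all closed points of all fibres. It is therefore zero, since the support of a non-zero section contains such a point.
\end{proof}

\begin{lem}\label{lem:global}
Let $\fY$ be qcqs and suppose that $R^n\lambda_{\fY*}\neq0$. Then there are a sheaf $\sF_n$ on $\fY_\eta$ and a class $\xi_n\in H^n(\fY_\eta,\sF_n)$ whose germ in $R^n\lambda_{\fY*}\sF_n$ is non-zero at some point $y_n\in\fY_s$.
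\end{lem}

\begin{proof}
There are an affine \'etale $S'\to\fY_s$, a sheaf $\sG$ on $Y'=\fY_\eta\times_{\fY_s}S'$ and a class $\xi'\in H^n(Y',\sG)$ with a non-zero germ on $S'$. Let $v\colon Y'\to\fY_\eta$ be the projection.

The fibre of $v$ over a geometric point $\Spa(C,C^+)$ is a finite disjoint union of quasi-compact open subsets of $\Spa(C,C^+)$. Each of these has a unique closed point, so $Rv_*=v_*$ by \eqref{eq:stalk}. Put $\sF_n=v_*\sG$, and let $\xi_n$ correspond to $\xi'$. The counit $v^*\sF_n\to\sG$ sends $v^*\xi_n$ to $\xi'$, so $\xi_n$ has a non-zero germ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Assume (1). Then $R\lambda_{\fY*}$ preserves colimits on $\hD$, which gives (4) by the adjoint functor theorem. By Lemma \ref{lem:cd}, $R\lambda_{\fX*}$ has bounded amplitude over each chart. So the maps \eqref{eq:thetasigma} are equivalences, and so is $\theta_\ff$. This proves (2), which implies (3).

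Now assume that (1) fails, and write $S=\fY_s$. Let $n$ range over the infinite set of integers with $R^n\lambda_{\fY*}\neq0$, and choose $\sF_n$, $\xi_n$, $y_n$ as in Lemma \ref{lem:global}. In the left completion, $\sF=\bigoplus_n\sF_n[n]$ is also the product of the $\sF_n[n]$. The family $(\xi_n)$ therefore defines a global section of $\mathscr{H}^0(R\lambda_{\fY*}\sF)$. If $R\lambda_{\fY*}$ commuted with direct sums, this would be a section of $\bigoplus_nR^n\lambda_{\fY*}\sF_n$ over the quasi-compact scheme $S$ with infinitely many non-zero components. This is impossible, so (4) fails.

It remains to show that (3) fails. Choose integers $N_n\geq n$ invertible at $y_n$. Let $\mathfrak{Z}_n\subseteq\mathbb{A}^1_\fY$ be defined by $t^{N_n}=1$; it is also closed in $\mathbb{P}^1_\fY$. Pull $\sF_n$ back to $\mathfrak{Z}_{n,\eta}$ and let $\sG_n$ be its direct image on the generic fibre of $\mathbb{A}^1_\fY$. With $j\colon\mathbb{A}^1_\fY\to\mathbb{P}^1_\fY$ the open immersion, put
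\[
\sG=\bigoplus_n\sG_n[n],\qquad\sK=R\lambda_*j_{\eta!}\sG=\prod_nR\lambda_*j_{\eta!}\sG_n[n]\in\hD(\mathbb{P}^1_S).
\]
The map $\theta_\ff(\sG)$ is the direct image to $S$ of $j_{s!}j_s^*\sK\to\sK$. Its cone is thus the restriction of $\sK$ to the section at infinity. Suppose this restriction is zero.

The pullbacks of the $\xi_n$ define an element of $H^0(\mathbb{P}^1_S,\sK)=\prod_nH^n(\mathfrak{Z}_{n,\eta},\sF_n)$, hence a section of $\mathscr{H}^0(\sK)$. Its support $T$ is closed in $\mathbb{P}^1_S$ and disjoint from infinity. So $T$ is finite over $S$, and since $S$ is quasi-compact, the geometric fibres of $T$ have bounded cardinality.

On the other hand, $\mathfrak{Z}_n\to\fY$ is \'etale over a neighbourhood of $y_n$. So the $n$-th component of our section has non-zero germ at each of the $N_n$ geometric points of $\mathfrak{Z}_{n,s}$ above $y_n$. All of them lie in $T$, which is a contradiction for large $n$.
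\end{proof}

Both alternatives occur.

\begin{prop}\label{prop:noeth}
Let $\fY$ be covered by finitely many $\Spf(A)$ with $A$ noetherian of dimension at most $d$, and let $m$ be invertible on $\fY$. Then $R\lambda_{\fY*}$ has cohomological dimension at most $4d$.
\end{prop}

\begin{proof}
Let $A'$ be the completion, along an ideal of definition, of a strict henselization of $A$ at a point of $\fY_s$. It is a strictly henselian noetherian local ring of dimension at most $d$. By Lemma \ref{lem:cont}, the corresponding stalk of $R\lambda_{\fY*}\sF$ is $R\Gamma(Y',\sF)$, where $Y'=\Spf(A')_\eta$.

A point of $Y'$ is a valuation of the fraction field $F$ of some $A'/\mathfrak{p}$, with a center on $A'/\mathfrak{p}$. By Abhyankar's inequality its rank is at most $d$. The Galois group of its completed residue field $K$ is a closed subgroup of $\Gal_F$. By Gabber's bound \cite[XVIII-A, Theorem 1.1]{ILO}, which gives $\mathrm{cd}_\ell\leq2d$ for all open subsets of $\Spec(A'/\mathfrak{p})$, we get $\mathrm{cd}_\ell(K)\leq2d$ for all primes $\ell\mid m$.

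A spectral space of dimension at most $d$ has cohomological dimension at most $d$ \cite{Sche}. This applies to $|Y'|$ and to the spaces $\Spa(C,C^+)$ in \eqref{eq:HS}. By \eqref{eq:HS}, the direct image from $Y'_\et$ to $|Y'|$ has cohomological dimension at most $3d$. The Leray spectral sequence gives the result.
\end{proof}

\begin{es}
Let $\Gamma\subseteq\mathbb{R}$ be a free abelian group of infinite rank, $K=\mathbb{C}((t^\Gamma))$ the field of Hahn series, and $\Lambda=\mathbb{F}_\ell$. The formal scheme $\fY=\Spf(K^\circ)$ is of type (S), and $R^n\lambda_{\fY*}\Lambda\simeq\bigwedge^n(\Gamma/\ell\Gamma)\neq0$ for all $n$. So $\mathbb{A}^1_\fY\to\fY$ satisfies the hypotheses of \cite[Theorem 7.1]{GW}, but $\theta_\ff$ is not an equivalence.

Using the ordinary unbounded derived category does not repair Theorem \ref{thm:main}. Take linearly independent classes $x_1,x_2,\dots\in H^1(K,\Lambda)$. The colimit of the sequence $\Lambda\to\Lambda[1]\to\Lambda[2]\to\cdots$ which they define is zero, but the products $x_1\cdots x_n$ are non-zero. So $R\lambda_{\fY*}$ does not commute with direct sums there either, and \eqref{eq:GW} fails for $\coprod_{\mathbb{N}}\fY\to\fY$.
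\end{es}

\section{An application}\label{sec:app}

When the conditions of Theorem \ref{thm:unbounded} hold, we write $\lambda^!$ for the right adjoint of $R\lambda_*$. It preserves $\cD^+$, because $R\lambda_*$ has bounded amplitude. We first record the formal consequences of our results.

\begin{prop}\label{prop:adj}
Let $\fY$ satisfy the conditions of Theorem \ref{thm:unbounded} and put $\lambda=\lambda_\fY$.
\begin{enumerate}
\item For $\sF\in\hD(\fY_\eta)$ and $\sK\in\hD(\fY_s)$, the natural map
\[
R\lambda_*\RHom(\sF,\lambda^!\sK)\to\RHom(R\lambda_*\sF,\sK)
\]
is an equivalence.
\item If $\ff\colon\fX\to\fY$ is of finite type and $\fX$ is qcqs, then $\fX$ satisfies the same conditions, and $\lambda_\fX^!\circ\ff_s^!\simeq\ff_\eta^!\circ\lambda_\fY^!$. Here $\ff_s^!$ and $\ff_\eta^!$ are the right adjoints of $R\ff_{s!}$ and $R\ff_{\eta!}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (2) follows from Lemma \ref{lem:cd} and from Theorem \ref{thm:unbounded} by passing to right adjoints. Part (1) follows by adjunction from the projection formula
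\[
R\lambda_*\sF\otimes\sG\xrightarrow{\sim}R\lambda_*(\sF\otimes\lambda^*\sG),
\]
which we now prove. Both sides preserve colimits in each variable and are right t-exact up to a shift. So we may assume that $\sF$ is a sheaf and $\sG=u_!\Lambda$, with $u$ \'etale with affine source.

Consider the stalks at a geometric point $\overline s$, and let $Z$ be the closure of $s$. By Theorem \ref{thm:pbc}, neither stalk changes if we replace $\sG$ by $\sG_Z$. On an \'etale neighbourhood of $\overline s$, the sheaf $\sG_Z$ is a finite sum of copies of $\Lambda_Z$. For $\Lambda_Z$ the formula is Theorem \ref{thm:pbc}.
\end{proof}

For $\fY=\Spf(C^\circ)$ with $C$ algebraically closed, $\lambda_\fY$ is an equivalence of topoi, and Proposition \ref{prop:adj} gives back the duality theorem of \cite{GW17}. Without a ground field we must identify $\lambda^!$ by other means.

\begin{sit}\label{sit:dual}
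Let $X$ be an excellent noetherian scheme of finite dimension with a dimension function. Let $m$ be invertible on $X$ and $\Lambda=\mathbb{Z}/m$. Let $i\colon Z\to X$ be a reduced closed subscheme with complement $j\colon U\to X$. Let $\fX$ be the completion of $X$ along $Z$, put $\lambda=\lambda_\fX$, and let $\varepsilon\colon(\fX_\eta)_\et\to U_\et$ be the natural morphism. Let $\omega$ be Gabber's dualizing complex on $X$ and $\omega_U=j^*\omega$.
\end{sit}

We use the following known results.
\begin{itemize}
\item The functor $\RHom(-,\omega)$ is an anti-involution of $\cD^b_c(X)$. For a projective morphism $b\colon X'\to X$, the complex $b^!\omega$ is Gabber's dualizing complex on $X'$ \cite[XVII, Th\'eor\`eme 0.2]{ILO}.
\item The functor $Rj_*$ preserves $\cD^b_c$ \cite[XIII, Th\'eor\`eme 1.1.1]{ILO}.
\item For $\sM\in\cD^+(U)$, the base change map $i^*Rj_*\sM\to R\lambda_*\varepsilon^*\sM$ is an equivalence (\cite[Theorem 3.5.13]{Hub}; cf.\ also \cite{Fuj}). Being a base change map, it is functorial in $X$ and compatible with cup products.
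\end{itemize}
The boundary map of the triangle $i_*i^!\omega\to\omega\to Rj_*\omega_U$ thus gives a trace map
\[
t\colon R\lambda_*\varepsilon^*\omega_U\simeq i^*Rj_*\omega_U\to i^!\omega[1].
\]
By Proposition \ref{prop:noeth}, the functor $\lambda^!$ exists.

\begin{thm}\label{thm:duality}
In Situation \ref{sit:dual}, the map $t'\colon\varepsilon^*\omega_U\to\lambda^!i^!\omega[1]$ adjoint to $t$ is an equivalence. Consequently, for every $\sF\in\hD(\fX_\eta)$,
\[
R\lambda_*\RHom(\sF,\varepsilon^*\omega_U)\simeq\RHom(R\lambda_*\sF,i^!\omega)[1].
\]
\end{thm}

\begin{proof}
The second assertion follows from the first and Proposition \ref{prop:adj}(1). Let $\sN\in\cD^+(\fX_\eta)$ be the cone of $t'$.

\emph{Step 1: $\sN$ is unchanged by a blow-up $b\colon X'\to X$ centered in $Z$.} We add primes to the objects attached to $X'$, and write $b_s\colon Z'\to Z$ for the induced map. The generic fibre does not change and $\lambda=b_s\lambda'$. So $\lambda^!i^!\omega=\lambda'^!i'^!b^!\omega$. The counit $Rb_*b^!\omega\to\omega$ is an isomorphism over $U$ and induces a morphism of localization triangles. This shows that $t$ is the composite of $Rb_{s*}(t_{X'})$ with the counit $Rb_{s*}b_s^!i^!\omega[1]\to i^!\omega[1]$. Hence the adjoint maps for $X$ and $X'$ coincide.

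\emph{Step 2: let $U_0\subseteq U$ be open, $\pi\colon U_1\to U_0$ finite \'etale, and $W\subseteq\varepsilon^{-1}(U_0)$ quasi-compact open. Then $R\Gamma(W\times_{U_0}U_1,\sN)=0$.} Every quasi-compact open subset of $\fX_\eta$ comes from the special fibre of an admissible blow-up. So by Step 1 we may assume that $W=\lambda^{-1}(O)$ with $O\subseteq Z$ open.

Let $\sM$ be the extension by zero of $\pi_*\Lambda$ to $U$. Apply $\RHom(Rj_*\sM,-)$ to the localization triangle of $\omega$, and then apply $i^*$. By biduality, $\RHom(Rj_*\sM,\omega)=j_!\RHom(\sM,\omega_U)$, so the middle term vanishes. The boundary map is therefore an equivalence
\[
i^*Rj_*\RHom(\sM,\omega_U)\xrightarrow{\sim}\RHom(i^*Rj_*\sM,i^!\omega)[1].
\]
It is given by cup product followed by the boundary map of $\omega$. The comparison theorem identifies it with the composite
\begin{align*}
R\lambda_*\varepsilon^*\RHom(\sM,\omega_U)&\to R\lambda_*\RHom(\varepsilon^*\sM,\varepsilon^*\omega_U)\\
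&\to\RHom(R\lambda_*\varepsilon^*\sM,i^!\omega)[1].
\end{align*}
The first map is an equivalence over $O$, since $\sM$ is locally free of finite rank on $U_0$. So the second map is an equivalence over $O$ too. By Proposition \ref{prop:adj}(1), its cone is $R\lambda_*\RHom(\varepsilon^*\sM,\sN)$. Taking sections over $O$ proves the claim.

\emph{Step 3: $\sN=0$.} Otherwise choose a point $x$ of minimal rank at which $\sN$ has a non-zero stalk. All ranks are finite, as in Proposition \ref{prop:noeth}. Let $(K,K^+)$ be the completed residue affinoid field of $x$.

The residue field of $\varepsilon(x)$ is dense in $K$. By Krasner's lemma, every finite Galois extension of $K$ is defined by a monic polynomial over $\mathcal{O}_{U,\varepsilon(x)}$ with invertible discriminant. It therefore comes from a finite \'etale cover of a neighbourhood $U_0$ of $\varepsilon(x)$. Step 2 and Lemma \ref{lem:cont} give $R\Gamma(\Spa(C,C^+),\sN)=0$, with $(C,C^+)$ as in \eqref{eq:HS}.

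By the choice of $x$, the pullback of $\sN$ to $\Spa(C,C^+)$ is supported on the fibre over $x$, which is closed and profinite. The global sections functor on a profinite set is exact and conservative. So the stalks of $\sN$ over $x$ vanish, a contradiction.
\end{proof}

We close with a special case.

\begin{rem}
Let $X$ be the spectrum of a complete regular local ring of dimension $d$ with separably closed residue field, for instance $W(\overline{\mathbb{F}}_p)[[t_1,\dots,t_{d-1}]]$, and let $Z$ be its closed point. We can take $\omega=\Lambda$, and $i^!\omega=\Lambda(-d)[-2d]$ by absolute purity. Theorem \ref{thm:duality} then gives
\[
\mathrm{Ext}^n(\sF,\Lambda(d))\simeq\mathrm{Hom}\big(H^{2d-1-n}(\fX_\eta,\sF),\Lambda\big)
\]
for every \'etale sheaf $\sF$ on $\fX_\eta$. Thus $\fX_\eta$ satisfies Poincar\'e duality in dimension $2d-1$, like the link of a point in a complex manifold of dimension $d$.
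\end{rem}

\end{document}
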